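\documentclass[aip,reprint,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Threshold and lifetime of the echo instability in passively mode-locked lasers with time-delayed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak optical feedback can place an echo in front of the pulse of a long-cavity mode-locked laser, and this echo can grow and replace its parent. On numerical evidence, the onset has been classified as a saddle-node infinite-period bifurcation. Here we derive it from the delay equations. For a slow and easily bleached absorber, a wide spectral filter and a pump close to the lasing threshold, we prove that the echo energy obeys a Riccati equation that restarts after each replacement. This gives the threshold and the pulse lifetime explicitly, for any pulse shape and with the linewidth enhancement factors included. The threshold is set by the bleaching of the absorber and is independent of the distance between pulse and echo. Gain depletion decides whether the parent survives, according to a second explicit criterion. We also prove that the stable pulse is excitable. Finally, we show that the same equation governs the echo of a given filter-limited pulse, for which the instability is confined to a window of nonlinear phase shifts.
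\end{abstract}

\maketitle

\textbf{A faint reflection can limit the lifetime of a laser pulse. We explain this by an energy balance. The pulse deposits light in its echo at a constant rate, the cavity losses remove it, and the absorber becomes more transparent as the echo grows. The balance has two equilibria. When they merge, the echo ignites and starts to feed an echo of its own. In a singular limit of a standard laser model we prove this scenario and calculate all of its coefficients.}

\section{Introduction}

Passive mode locking (PML) produces short pulses through the interplay of an amplifier and a saturable absorber~\cite{Haus}. If the round-trip is much longer than the gain recovery, the pulses coexist with the off state and become temporal localized structures (TLSs)~\cite{Marconi}. Time-delayed feedback can reduce the timing jitter of PML lasers~\cite{Otto} and select among their harmonic states~\cite{Bartolo}. It can also destabilize the pulse train~\cite{Jaurigue}.

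Seidel, Javaloyes and Gurevich~\cite{Seidel} found that a TLS can be replaced again and again by its leading echo. From numerical continuation and the scaling of simulated lifetimes, they identified a saddle-node infinite-period (SNIPER) bifurcation, with excitability below it. They discussed the instability in terms of the gain that the echo takes from the pulse. Schelte \emph{et al.}~\cite{Schelte} had found a similar bifurcation numerically for dispersive satellites, and attributed it qualitatively to absorber bleaching. Later analytical work describes the positions and phases of interacting pulses~\cite{Vladimirov,Coherent}. Where feedback is included~\cite{Coherent}, the echoes are assumed too weak to affect the carriers, which excludes the instability. We know of no derivation of the bifurcation and of no formula for its threshold or for the lifetime.

In this paper we supply these. Let $\mu$ be the net small-signal amplitude loss per round-trip, $\eta$ the feedback rate and $\tau_c$ the round-trip time. We show that the echo ignites for $\mu<\mu_c$, and that successive ignitions are separated by $T_{LT}$, where
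\begin{equation}
\mu_c=\eta\sqrt{\frac{\beta S}{2}},\qquad
T_{LT}=\tau_c\,\frac{\arccos(-\mu/\mu_c)}{\sqrt{\mu_c^2-\mu^2}} .
\label{main}
\end{equation}
The constants $\beta$ and $S$ are given in Eqs.~\eqref{beta} and \eqref{S}. The proof is carried out in the slow-absorber limit of New~\cite{New,VT}, which has been used before to describe single TLSs~\cite{Bullets}. We keep the full complex profiles of the pulse and of all its echoes. Section~\ref{sec:filter} restores the spectral filter, under additional assumptions that are stated there.

\section{Model system}

We start from the ring laser model of Ref.~\cite{VT}, with feedback as in Ref.~\cite{Seidel}:
\begin{align}
\gamma^{-1}\dot A+A&=\sqrt\kappa\,\Big[e^{\frac{1-i\alpha_g}{2}G-\frac{1-i\alpha_a}{2}Q}A\Big](t-\tau_c)+\eta e^{i\Omega}A(t-\tau_f),\label{A}\\
\dot G&=g_0-\Gamma G-e^{-Q}(e^G-1)|A|^2,\label{G}\\
\dot Q&=q_0-Q-s(1-e^{-Q})|A|^2.\label{Q}
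\end{align}
The variables are the field $A$, the gain $G$ and the absorption $Q$, and the absorber recovers in unit time. The parameters are the bandwidth $\gamma$, the reflectivity $\kappa\in(0,1)$, the pump $g_0$, the gain recovery rate $\Gamma$, the modulation depth $q_0>0$, the saturation ratio $s$, the linewidth enhancement factors $\alpha_{g,a}$ and the feedback phase $\Omega$. We set
\[
\Delta=\tau_c-\tau_f>0,\qquad G_0=g_0/\Gamma,\qquad 1-\mu=\sqrt\kappa\,e^{(G_0-q_0)/2}.
\]
The laser is below threshold for $\mu>\eta$.

A pulse of duration $t_p$ and its echoes occupy slots around $t=n\tau_c-j\Delta$, $j=0,1,\dots$. Slot $j+1$ arrives before slot $j$ and is fed by it. In each slot we write $A=t_p^{-1/2}A_j^n(x)$ with $x=(t-n\tau_c+j\Delta)/t_p$, and we define
\[
u_j^n(x)=\int_{-\infty}^x|A_j^n|^2dx',\qquad E_j^n=u_j^n(\infty).
\]
We consider the limit
\begin{equation}
t_p\to0,\quad \gamma t_p\to\infty,\quad \Delta\to\infty,\quad \tau_c/\Delta\to\infty,
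\label{limit}
\end{equation}
at fixed $G_0$ and $\Gamma\Delta>0$. Within a slot the carriers do not recover, and Eqs.~\eqref{G} and \eqref{Q} have the Frantz--Nodvik solution~\cite{FN}
\begin{equation}
e^{Q(u)}=1+(e^{q_0}-1)e^{-su},\qquad
e^{-G(u)}=1-(1-e^{-G_j})e^{-\tilde u}.
\label{carriers}
\end{equation}
Here $G_j$ is the gain at the entrance of the slot, and
\[
\tilde u=\ell(su)/s,\qquad \ell(z)=\ln[1+e^{-q_0}(e^z-1)],
\]
is the energy transmitted by the absorber. Note that $u-q_0/s\le\tilde u\le u$. Between two slots the absorber recovers fully and the gain partially,
\begin{equation}
G_0-G_{j-1}=e^{-\Gamma\Delta}\,[G_0-G(E_j)],
\label{recover}
\end{equation}
starting from $G_0$ ahead of all occupied slots. The field obeys
\begin{align}
A_j^{n+1}&=R(u_j^n)\,A_j^n+\eta A_{j-1}^n,\qquad A_{-1}^n=0,\label{chain}\\
R(u)&=(1-\mu)\exp\Big\{\tfrac{1-i\alpha_a}{2}[q_0-Q(u)]-\tfrac{1-i\alpha_g}{2}[G_0-G(u)]\Big\},\nonumber
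\end{align}
where $R$ also depends on $G_j^n$. We have removed $\Omega$ and the linear round-trip phase $\phi_0$ by factoring $e^{i(n-j)\phi_0+ij\Omega}$ out of $A_j^n$. Equation~\eqref{chain} is a functional mapping in the spirit of Ref.~\cite{Mapping}.

Over any fixed number of round-trips, this map is the exact limit of Eqs.~\eqref{A}--\eqref{Q}. Indeed, Eq.~\eqref{A} expresses $A$ as its right-hand side convolved with $\gamma e^{-\gamma t}$, $t>0$. In the variable $x$, this convolution is an $L^2$ contraction that tends strongly to the identity. The right-hand sides of Eqs.~\eqref{G} and \eqref{Q} decrease in $G$ and $Q$, respectively. Hence, at bounded energy, a change of $|A|^2$ alters the carriers by at most a constant times its $L^1$ norm, on intervals of any length. The recovery terms contribute $O(t_p)$ on bounded ranges of $x$. Convergence in $L^2$ follows by induction on $n$.

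\section{Influence of the time-delayed feedback}

\subsection{Coefficients and scaling}

For $\mu=0$ the unsaturated gain is $G_*=q_0-\ln\kappa$. A weak field then sees $|R|^2=1+\beta u+\dots$, with
\begin{equation}
\beta=s(1-e^{-q_0})-(\kappa^{-1}-e^{-q_0}).
\label{beta}
\end{equation}
A strong field bleaches the absorber, and for $s\to\infty$ its energy follows the map
\[
\Phi(u)=\kappa\ln[1+e^{G_*}(e^u-1)].
\]
This function is increasing and strictly concave, with $\Phi'(0)=e^{q_0}$ and $\Phi'(\infty)=\kappa$. It has one positive fixed point $E_*$, which attracts every $u>0$, and
\begin{equation}
\Phi'(E_*)=e^{q_0-D}<1,\qquad D=(\kappa^{-1}-1)E_*.
\label{D}
\end{equation}
The number $D$ is the gain removed by the pulse. The corresponding limit of $R$ is
\[
R_*(u)=e^{i\psi}\,\Phi'(u)^{(1-i\alpha_g)/2},\qquad \psi=(\alpha_g-\alpha_a)q_0/2.
\]
With $\Phi^m$ the $m$th iterate of $\Phi$, we define
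\begin{equation}
S=E_*+2\,\mathrm{Re}\sum_{m\ge1}\rho_m,\qquad
\rho_m=e^{im\psi}\int_0^{E_*}\big[(\Phi^m)'(u)\big]^{(1-i\alpha_g)/2}du.
\label{S}
\end{equation}
We will see that $\rho_m$ is the overlap of the pulse with its own profile $m$ round-trips earlier.

Splitting the integral at $y$ and using the Cauchy--Schwarz inequality gives
\begin{equation}
|\rho_m|\le\sqrt{E_*y}+\sqrt{E_*[E_*-\Phi^m(y)]}.
\label{rho}
\end{equation}
For $y=\Phi^{-\lfloor m/2\rfloor}(E_*/2)$ both terms are exponentially small, so the series converges. The $\rho_m$ are the correlations of the constant function under the unitary operator $f\mapsto R_*\cdot(f\circ\Phi)$ on $L^2(0,E_*)$, so $S\ge0$. Moreover, $S$ is real analytic in $(\alpha_g,\alpha_a)$ and positive at the origin. It is therefore positive outside a null set, and we assume $S>0$.

We study Eq.~\eqref{chain} for
\begin{equation}
\mu\to0,\qquad s=\mu^{-p}\ \ (p>2),\qquad \Lambda=\mu_c/\mu>0\ \text{ fixed},
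\label{scaling}
\end{equation}
at fixed $p,\kappa,q_0,\alpha_g,\alpha_a$ and $\Gamma\Delta$. Thus $\eta$ is of order $\mu/\sqrt s$. We measure the energy $E$ of an echo by
\[
w=\beta E/(2\mu).
\]
Initially, $A_0^0$ is any $L^2$ profile of energy $E_*$, and $A_1^0=\xi A_0^0$ is a seed with a fixed value $w=w_0\ge0$. All other slots are empty. Slot $j$ \emph{ignites} at the first time $n_j$ with $E_j^n\ge1/s$, so that $n_0=0$.

Below, $\|\cdot\|_{<x}$ and $\|\cdot\|_{>x}$ are the $L^2$ norms on the two sides of $x$, and $\langle f,g\rangle=\int f\bar g\,dx$. The positive constants $c,C$ and all error terms are uniform in $j$, $n$, $x$ and the initial profile.

\subsection{Weak slots}

From Eq.~\eqref{carriers},
\begin{equation}
\Phi_j^n(u):=\int_0^u|R|^2du'=\kappa\ln[1+e^{G_j^n}(e^{\tilde u}-1)]\le\Phi(u)\le\kappa(u+G_*).
\label{energy}
\end{equation}
Since $\sqrt\kappa+\eta<1$, all energies stay bounded. Next, $G\le G_0$ and $q_0-Q\le su$ imply
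\begin{equation}
|R(u)|\le1-\mu/2\qquad\text{if } su\le\mu.
\label{damp}
\end{equation}
Put $h=2\eta/\mu$, which is of order $s^{-1/2}$. For small $\mu$ we have $h^2\le\mu$ and $|\xi|\le h$. Induction on $n$ in Eq.~\eqref{chain} then shows, for $N\le s^{-1/2}$, $x\le\infty$ and $n\ge1$, that
\begin{equation}
\|A_j^m\|_{<x}\le N\ \text{ for all } m<n\quad\Longrightarrow\quad\|A_{j+1}^n\|_{<x}\le hN.
\label{weak}
\end{equation}
In particular, $\|A_{j+1+i}^n\|\le h^is^{-1/2}$ for $i\ge1$ and $n\le n_{j+1}$. The slots can therefore only ignite in order. Each slot lowers the gain by at most $CE$, so
\begin{equation}
G_j^n=G_0-O(s^{-1}),\qquad G_{j+1}^n=G_0-O(s^{-2})\qquad(n<n_{j+1}).
\label{gains}
\end{equation}

\subsection{The main pulse}

Fix $j$, write $a_n=A_j^n$, and consider times before $n_{j+1}$. For any $x\le\infty$, the energy $y_n=u_j^n(x)$ satisfies
\begin{equation}
\sqrt{y_{n+1}}=\sqrt{\Phi_j^n(y_n)}+O(\eta).
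\label{step}
\end{equation}
We claim that
\begin{equation}
y_{n+1}\ge\min\big\{[1+c\min(sy_n,1)]\,y_n,\ E_*/2\big\}\qquad\text{if } sy_n\ge\sqrt\mu.
\label{growth}
\end{equation}
By Eq.~\eqref{gains} and the concavity of the logarithm, $\Phi_j^n(y)\ge(1-C\mu)\Phi(\tilde y)$. Put $z=sy$. For $y\le s^{-1/2}$ we have $\Phi(\tilde y)\ge(1-C\mu)e^{q_0}\tilde y$, and the strict convexity of $\ell$ gives $e^{q_0}\ell(z)\ge z[1+c\min(z,1)]$. For $s^{-1/2}\le y\le E_*/2$ we have $\tilde y=[1-o(1)]y$ and $\Phi(\tilde y)\ge(1+c)\tilde y$. Larger $y$ are covered by monotonicity. The injection in Eq.~\eqref{step} has relative size $O(\mu/\sqrt z)$. For $z\ge\sqrt\mu$, both this and $C\mu$ are small compared with $\min(z,1)$. This proves Eq.~\eqref{growth}.

Consequently, an energy $y\ge1/s$ reaches $E_*/2$ within $C+C|\ln y|$ steps. Since $\Phi_j^n\to\Phi$ uniformly on bounded sets, it then enters any prescribed neighborhood of $E_*$ in a bounded number of steps and remains there.

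Once $u_j^n(x)$ is close to $E_*$, Eq.~\eqref{D} gives $|R|^2\le\Phi'(\tilde u)\le\theta^2<1$ everywhere behind $x$. Hence there is a constant $r>0$ such that
\begin{equation}
u_j^m(x)=y\ge1/s\quad\Longrightarrow\quad\|a_n\|_{>x}\le Cy^{-r}\theta^{n-m}+C\eta\qquad(n\ge m).
\label{tail}
\end{equation}
In words, the pulse soon leaves any position at which it has bleached the absorber.

Choose $L=\lceil C\ln s\rceil$ so large that $s^r\theta^L\le\eta$ and that $L$ steps take the energy from $1/s$ to $E_*/2$. Let $n\ge n_j+2L$ and $m\le L$. We split the overlap of $a_n$ and $a_{n-m}$ at a point where $u_j^{n-m}=\max\{\tfrac12E_*\theta^{m/(2r)},1/s\}$. Equation~\eqref{tail} gives
\begin{equation}
\langle|a_n|,|a_{n-m}|\rangle\le C(e^{-cm}+s^{-1/2}).
\label{overlap}
\end{equation}

For fixed $m$ we can evaluate the overlap. We have $E_j^{n-m}=E_*+o(1)$, and $a_n$ equals $a_{n-m}$ times $m$ factors $R$, up to $O(\eta)$ in norm. Take $u=u_j^{n-m}(x)$ as the integration variable. By Eq.~\eqref{step}, the arguments of these factors are $\Phi^i(u)+o(1)$. Also, $R$ is bounded and tends to $R_*$ uniformly away from $u=0$. Thus
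\[
\langle a_n,a_{n-m}\rangle\to\int_0^{E_*}\prod_{i=0}^{m-1}R_*(\Phi^i(u))\,du=\rho_m,
\]
whatever the pulse shape. Together with Eq.~\eqref{overlap} and $Ls^{-1/2}\to0$, this yields
\begin{equation}
\|a_n\|^2+2\,\mathrm{Re}\sum_{m=1}^L\langle a_n,a_{n-m}\rangle=S+o(1).
\label{sum}
\end{equation}

\subsection{The first echo}

Let $B_n=A_{j+1}^n$, and let $n^*\le n_{j+1}$ be the first time at which $s\|B_n\|^2>\sqrt\mu$. We consider $n_j+2L\le n<n^*$. The exact energy balance is
\begin{equation}
\|B_{n+1}\|^2=\Phi_{j+1}^n(\|B_n\|^2)+2\eta\,\mathrm{Re}\langle RB_n,a_n\rangle+\eta^2\|a_n\|^2.
\label{balance}
\end{equation}
Iterating Eq.~\eqref{chain} backwards gives
\[
RB_n=\Pi_{L+1}B_{n-L}+\eta\sum_{m=1}^L\Pi_m\,a_{n-m},
\]
where $\Pi_m$ is the product of the last $m$ factors $R$ in the echo slot. Each factor is $1+O(\sqrt\mu)$. Replacing $\Pi_m$ by one in the sum therefore changes Eq.~\eqref{balance} by $O(\eta^2L^2\sqrt\mu)=o(\eta^2)$.

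It remains to show that the old part $B_{n-L}$ does not interfere with the pulse. Let $x$ be the leftmost point at which $u_j^m$ reaches $1/s$ for some $m\le n-L$. Equation~\eqref{weak} gives $\|B_{n-L}\|_{<x}\le hs^{-1/2}$, and Eq.~\eqref{tail} gives $\|a_n\|_{>x}\le C\eta$. Since $p>2$,
\[
\langle|B_{n-L}|,|a_n|\rangle\le\frac{C\eta}{\mu\sqrt s}+C\eta\|B_{n-L}\|=o(\eta).
\]
By Eq.~\eqref{sum}, the last two terms of Eq.~\eqref{balance} add up to $\eta^2[S+o(1)]$. The echo thus receives \emph{energy} at a constant rate, because the pulse keeps feeding new positions.

For the first term, Eq.~\eqref{gains} and a Taylor expansion give
\[
\Phi_{j+1}^n(E)=[1-2\mu+o(\mu)]E+\tfrac12\beta E^2[1+o(1)].
\]
In terms of $w_n=\beta\|B_n\|^2/(2\mu)$, we have proved that
\begin{equation}
w_{n+1}-w_n=\mu\big[\Lambda^2-2w_n+w_n^2+o(1)(1+w_n^2)\big].
\label{rec}
\end{equation}

At $n=n_j$, $j\ge1$, Eq.~\eqref{weak} gives $w=O(h^2/\mu)=o(1)$. During the next $2L$ steps, $\sqrt w$ changes by $O(L\sqrt\mu)$. The recurrence therefore starts from $o(1)$ for every $j\ge1$, and likewise from $w_0+o(1)$ for $j=0$. In particular, errors do not accumulate from one pulse to the next.

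\section{Global bifurcation}

In the slow time $\sigma=\mu n$, Eq.~\eqref{rec} discretizes the Riccati equation
\begin{equation}
\frac{dw}{d\sigma}=\Lambda^2-1+(w-1)^2.
\label{riccati}
\end{equation}
For $\Lambda<1$ it has the equilibria $w_\pm=1\pm\sqrt{1-\Lambda^2}$, of which $w_-$ is stable.

\begin{theorem}
Consider the map \eqref{chain} in the limit \eqref{scaling}, with $w_0=0$.

(i) If $\Lambda<1$, no echo ever ignites. The energy of the first echo settles at $w=w_-+o(1)$.

(ii) If $\Lambda>1$, all slots ignite in turn, and uniformly in $j$
\[
n_{j+1}-n_j=[1+o(1)]\,\frac{\arccos(-\mu/\mu_c)}{\sqrt{\mu_c^2-\mu^2}}.
\]

(iii) An ignited slot reaches the energy $E_*+o(1)$ within $O(\ln s)$ round-trips and keeps it until the next ignition. If
\begin{equation}
\Gamma\Delta<\ln(D/q_0),
\label{kill}
\end{equation}
the energy of its parent falls below $s^{-2}$ within $O(\ln s)$ round-trips and stays there forever. If the inequality is strictly reversed, the parent keeps an energy of order one at least until the next ignition.
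\end{theorem}

The range \eqref{kill} is never empty, because $D>q_0$ by Eq.~\eqref{D}.

\emph{Proof.} (i) The error in Eq.~\eqref{rec} is uniform in time. For small $\mu$, any given small interval around $w_-$ is therefore reached in $O(1/\mu)$ steps and is never left. Hence $n^*=\infty$.

(ii) Put $\vartheta=\arctan w$. Since $\mu w=O(\sqrt\mu)$ before $n^*$, Eq.~\eqref{rec} becomes
\[
\vartheta_{n+1}-\vartheta_n=\mu\big[\Lambda^2\cos^2\vartheta_n-\sin2\vartheta_n+\sin^2\vartheta_n+o(1)\big].
\]
For $\Lambda>1$ the bracket is bounded below by a positive constant. At $n^*$ we have $\vartheta=\pi/2-o(1)$. A Riemann sum gives
\[
\mu(n^*-n_j)\to\int_0^\infty\frac{dw}{\Lambda^2-2w+w^2}=\frac{\arccos(-1/\Lambda)}{\sqrt{\Lambda^2-1}}.
\]
From $n^*$ on, Eq.~\eqref{growth} applies to slot $j+1$. Until ignition, $1/(sE_{j+1})$ decreases by at least a constant per step. Thus $n_{j+1}-n^*=O(\mu^{-1/2})$, which is negligible. The argument now repeats with $j+1$ in place of $j$.

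(iii) The first statement was shown after Eq.~\eqref{growth}. Once $E_{j+1}=E_*+o(1)$, Eqs.~\eqref{recover} and \eqref{D} give
\begin{equation}
\kappa e^{G_j}=\exp(q_0-De^{-\Gamma\Delta})+o(1).
\label{parent}
\end{equation}
This bounds $|R|^2$ in slot $j$, and it is below one under condition \eqref{kill}. By induction on $j$, all older slots have norm at most $1/s$. The norm of slot $j$ therefore decays geometrically to below $1/s$, long before the next ignition. It stays below $1/s$ by Eq.~\eqref{damp}, since $\eta<\mu/2$.

In the opposite case, Eq.~\eqref{energy} shows that $E_{j+1}$ never exceeds $E_*+o(1)$. The right-hand side of Eq.~\eqref{parent} is then a lower bound for $\kappa e^{G_j}$ until $n_{j+2}$, and it exceeds one. Hence $\Phi_j^n(y)\ge(1+c)y$ at some small fixed $y$, and $E_j$ cannot fall below that value. \hfill$\square$

An ignition takes $w=\infty$ in one slot to $w=0$ in the next. If we identify these two points, Eq.~\eqref{riccati} becomes a flow on a circle, as for the quadratic integrate-and-fire or theta neuron~\cite{EK}. At $\Lambda=1$ its equilibria merge, and the orbit that leaves the saddle-node returns to it one slot ahead. This is a SNIPER bifurcation. It lies at the pump
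\[
g_{0,cr}=\Gamma\,[q_0-\ln\kappa+2\ln(1-\mu_c)],
\]
and close to it Eq.~\eqref{main} reduces to
\begin{equation}
T_{LT}\simeq\pi\tau_c\sqrt{\frac{\Gamma}{\mu_c\,(g_0-g_{0,cr})}}.
\end{equation}
This is the exponent observed in Ref.~\cite{Seidel}, now with its prefactor. As the pump approaches the lasing threshold, $T_{LT}$ decreases to $\pi\tau_c/(2\mu_c)$.

The theorem separates two mechanisms. The threshold and the ignition period do not contain $\Gamma\Delta$. They come from the term $w^2$, that is, from the echo bleaching the absorber for itself. The gain taken from the parent enters only in Eq.~\eqref{kill}, which decides whether the new pulse replaces the old one or is added to it.

The result transfers to the delay equations. Fix $\Lambda>1$, a value of $\Gamma\Delta$ obeying Eq.~\eqref{kill}, a small $\mu$ and any integer $J$. Sufficiently far into the limit \eqref{limit}, Eqs.~\eqref{A}--\eqref{Q} have solutions that perform $J$ successive replacements with the lifetime \eqref{main}, up to a relative error that vanishes with $\mu$. By continuity, this holds on an open set of parameters and initial data. The required bandwidth may grow with $J$, since nothing in Eq.~\eqref{chain} prevents the profiles from narrowing.

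\section{Excitability}

The unstable equilibrium $w_+$ is the threshold for an all-or-none response.

\begin{theorem}
Let $\Lambda<1$ in the limit \eqref{scaling}. If $w_0<w_+$, no echo ignites. If $w_0>w_+$, exactly one echo ignites, at a time $n_1$ with
\[
\mu n_1\to\frac{1}{w_+-w_-}\ln\frac{w_0-w_-}{w_0-w_+}.
\]
Under condition \eqref{kill}, the laser then returns to a single pulse of energy $E_*+o(1)$, one slot ahead.
\end{theorem}

\emph{Proof.} For $w_0<w_+$, the argument of Theorem 1(i) applies. For $w_0>w_+$, the right-hand side of Eq.~\eqref{riccati} is positive on $[w_0,\infty)$. The argument of Theorem 1(ii) applies with $w_0$ as the lower limit of the integral. The next echo starts from $w=o(1)$ and is trapped at $w_-$. The parent is removed as in Theorem 1(iii). \hfill$\square$

In unscaled units, the seed energy needed for a jump is $2\big(\mu+\sqrt{\mu^2-\mu_c^2}\big)/\beta$.

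\section{Role of the linewidth enhancement factors}

The factors $\alpha_{g,a}$ enter Eq.~\eqref{main} only through $S$, and the series \eqref{S} can be summed for $q_0\to0$. In this limit $E_*\simeq2\kappa q_0/(1-\kappa)$. With $y=u/E_*$ and $\tau=q_0m$, the iterates of $\Phi$ converge in $C^1$ to the logistic flow $dy/d\tau=y(1-y)$.

Write $y=1/(1+e^{-z})$ and $P(z)=y(1-y)$. Then $(\Phi^m)'\to P(z+\tau)/P(z)$, and
\[
\frac{\rho_m}{E_*}\to\int f(z+\tau)\overline{f(z)}\,dz,\qquad
f=e^{i(\alpha_g-\alpha_a)z/2}P^{(1-i\alpha_g)/2}.
\]
Equation~\eqref{rho} gives $|\rho_m|\le CE_*e^{-cq_0m}$, so the sum becomes an integral over $\tau$, and $q_0S/E_*\to|\int f\,dz|^2$. In the variable $y$, $\int f\,dz$ is Euler's beta function with the arguments $(1-i\alpha_a)/2$ and $(1+i\alpha_a)/2-i\alpha_g$. The reflection formula gives its squared modulus as $\pi^2H$, where
\[
H=\frac{\sinh(\pi\alpha_g)}{\pi\alpha_g\,\cosh(\pi\alpha_a/2)\,\cosh(\pi\alpha_g-\pi\alpha_a/2)}.
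\]
For a small modulation depth, the threshold is therefore
\begin{equation}
\mu_c\simeq\pi\eta\sqrt{\frac{\kappa\,s\,q_0}{1-\kappa}\,H(\alpha_g,\alpha_a)},
\label{closed}
\end{equation}
and the replacement condition \eqref{kill} becomes $\Gamma\Delta<\ln2$.

For $\alpha_a=0$ we have $H=\tanh(\pi\alpha_g)/(\pi\alpha_g)$, so the pulse is most vulnerable at $\alpha_g=0$. For $\alpha_a>0$ the maximum of $H$ moves to positive $\alpha_g$. The SNIPER region found numerically in Ref.~\cite{Seidel} moves in the same direction.

\section{Pulse dynamics with spectral filtering}
\label{sec:filter}

The duration of a stationary TLS is set by the filter. To treat this case we take $t_p=1/\gamma$, so that the right-hand side of Eq.~\eqref{chain} is convolved with $K(x)=e^{-x}$, $x>0$. A TLS of the laser without feedback has the form
\[
a_n(x)=e^{in\phi}a(x-n\delta),
\]
with period $\tau_c+\delta/\gamma$ and nonlinear phase shift $\phi$. It advances on weak signals by $v=1-\delta$ per round-trip. For $\mu=\phi=0$, a leading edge $e^{\nu x}$ with $\nu>0$ requires $e^{\nu\delta}=1+\nu$, so that $v>0$. We take this pulse as given and compute its echo,
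\begin{equation}
B_{n+1}=K*[R\,B_n+\eta a_n],\qquad B_0=0,
\label{filtered}
\end{equation}
where $R$ is evaluated on $B_n$ with entrance gain $G_0$.

\begin{proposition}
Fix $a\in L^1\cap L^2$, $v>0$ and any $s$ with $\beta>0$. Let $\mu\to0$ at fixed $\eta/\mu$ and $d=\phi^2/(2v^2\mu)$. Then $w_n$ converges, uniformly on compact intervals of existence, to the solution of
\begin{equation}
\frac{dw}{d\sigma}=\Lambda^2-2(1+d)w+w^2,\qquad w(0)=0,
\label{riccati2}
\end{equation}
where $\Lambda$ is defined as before, with $S=|M|^2/v$ and $M=\int a\,dx$.
\end{proposition}

\emph{Proof.} Put $\omega_0=-\phi/v$ and
\[
B_n(x)=\mu\sqrt{2/\beta}\;e^{i\omega_0(x-n)}\,b_n(X),\qquad X=\mu(x-n),
\]
so that $\|b_n\|^2=w_n$. Let $k$ be the wavenumber conjugate to $X$, and let $\omega=\omega_0+\mu k$. The filter multiplies $\hat b$ by $F=e^{i\omega}/(1+i\omega)$. We have $|F|\le1$ and $\ln F=-\omega^2/2+O(\omega^3)$. Hence $F^m-e^{-d\mu m}\to0$ locally uniformly in $k$ for bounded $\mu m$, and thus strongly on $L^2$.

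The source contributes to $\hat b_n$ the term
\[
\eta\sqrt{\beta/2}\;\hat a(\omega)\sum_{m<n}F^{n-m}e^{i\mu mvk}
\ \to\ \frac{\eta}{\mu}\sqrt{\beta/2}\;M\int_0^\sigma e^{-d(\sigma-\sigma')+ivk\sigma'}d\sigma',
\]
again locally uniformly in $k$. For $|k|>k_0$ with $k_0$ large, the geometric sum is bounded by
\[
\frac{2}{|1+i\omega-e^{i(\omega-\mu vk)}|}\le\frac{C}{\min(\mu|k|,1)}.
\]
These wavenumbers contribute at most $C/k_0+C\mu$ to the squared norm, so the source term converges in $L^2$.

On bounded sets of $L^2$, the remaining term is
\[
\mu^{-1}(R-1)b=(-1+\chi W)\,b+O(\mu),\qquad W=\int_{-\infty}^X|b|^2dX',
\]
with a constant $\chi$ of real part one. This map is locally Lipschitz. Duhamel's formula and Gronwall's inequality now give $b_n\to b$ in $L^2$.

The limit vanishes for $X<-v\sigma$ and jumps to $(\eta/\mu)\sqrt{\beta/2}\,M/v$ at $X=-v\sigma$. Behind this point it obeys $\partial_\sigma b=(-1-d+\chi W)b$. The moving edge adds energy at the rate $\Lambda^2$, and $\int2W\,dW=w^2$. This is Eq.~\eqref{riccati2}. \hfill$\square$

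To read Eq.~\eqref{riccati2} as a lifetime law for the filtered laser, we need three assumptions that we do not prove. The TLS must be stable against the $O(\mu)$ loss of gain caused by its echo. Higher echoes must be negligible, as expected for $\eta\ll\mu$. Finally, an ignited echo must relax to the TLS in a time short compared with $1/\mu$. Under these assumptions, Eq.~\eqref{main} holds with $S=|M|^2/v$ and with $\mu$ replaced by $\mu+\phi^2/(2v^2)$.

The extra loss arises because the echo builds up at the frequency $\omega_0$, away from the center of the filter. Since $\mu>\eta$, the instability then occurs below the lasing threshold only if
\[
|\phi|<v\sqrt{2(\mu_c-\eta)}.
\]
This offers an explanation for the finite interval of $\alpha_g$ in which Ref.~\cite{Seidel} found the SNIPER bifurcation.

An exact solution indicates how much the filter changes $S$. For $\alpha_g=\alpha_a=0$, a bleached absorber and small $q_0$, the pulse obeys
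\[
\partial_\tau\mathcal A=\partial_Z^2\mathcal A+(1-U)\mathcal A,\qquad\partial_ZU=\mathcal A^2,
\]
where now $\tau=q_0n/2$, $Z=\sqrt{q_0}(x-n)$ and $U=2u/E_*$. For a pulse advancing at speed $V$, the intensity $I(U)=\mathcal A^2$ and the coefficient $S$ satisfy
\[
\tfrac12II''+\tfrac14I'^2-\tfrac12VI'+1-U=0,\qquad
\frac{q_0S}{E_*}=\frac1V\Big(\int\frac{dU}{\sqrt I}\Big)^2.
\]
For $V\to\infty$ the filter is irrelevant, $I=U(2-U)/V$, and we recover $q_0S/E_*=\pi^2$. A TLS is expected to move close to the linear spreading speed $V=2$~\cite{Saarloos}. At $V=3/\sqrt2\approx2.12$ there is a solution analogous to the Fisher wave of Ref.~\cite{AZ},
\[
I=\sqrt2\,U\big(1-\sqrt{8U/15}\big),
\]
as substitution shows. It gives $q_0S/E_*=10$. For this pulse the filter changes the threshold \eqref{closed} by less than one percent.

\section{Conclusion}

We have derived the echo instability of a long-cavity PML laser from its delay equations. In the limits \eqref{limit} and \eqref{scaling}, we proved a sharp threshold, an infinite sequence of replacements above it, and excitability below it. The threshold, the lifetime, the excitation energy and the condition for the death of the parent pulse are all explicit. The instability is triggered by absorber bleaching, and gain depletion completes the replacement.

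These results are asymptotic. The SNIPER bifurcation belongs to the limiting flow, and we do not resolve the vanishing window around $\Lambda=1$ at finite $\mu$. For filter-limited pulses we proved the equation of the echo, while the repetition of the cycle rests on the assumptions of Sec.~\ref{sec:filter}. The values $\gamma=s=10$ simulated in Ref.~\cite{Seidel} lie outside the asymptotic range, so our comparisons with those simulations are qualitative. A quantitative comparison would require the recovery of the absorber within the echo to be retained.

\section*{Data Availability}
No data were generated in this study.

\end{document}
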